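\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lie}{\mathrm L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\title{Gravity coupled to gauge and matter fields\\ on boundaries of arbitrary causal type}
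\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the boundary structure of Palatini--Cartan gravity coupled to Yang--Mills, scalar and spinor fields in every dimension $N\geq3$, without assuming that the induced metric is nondegenerate. BFV data are constructed for every closed boundary, on a space of formal solutions. They are symplectic whenever no null geodesic is trapped in the light-like part of the boundary, hence on every closed hypersurface of a strongly causal space--time. In that case the constraint set is coisotropic and its characteristic directions are exactly the gauge transformations. An example shows that the hypothesis on trapping cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the reduced phase space of general relativity in the Palatini--Cartan formalism, coupled to gauge and matter fields, on a closed boundary $\Sigma$ that may have space-like, time-like and light-like parts. We describe it (i) by constraints on a symplectic space and (ii) by the BFV (Batalin--Fradkin--Vilkovisky) formalism.

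The usual starting point is the construction of Kijowski and Tulczyjew (KT) \cite{KT79}. The variation of the action gives a closed two-form on the boundary fields. One divides by its kernel to obtain the geometric phase space and then imposes the constraints. When the induced metric $g^\partial$ is nondegenerate, this was carried out for pure gravity in dimension $N\geq4$ by Canepa, Cattaneo and Schiavina \cite{CCS21a}. Canepa, Cattaneo and Fila-Robattino \cite{CCF22} added a scalar, a Yang--Mills or a spinor field for $N=4$. They showed that the constraints are first class, gave BFV actions, and stated the expectation that their scalar and Yang--Mills brackets persist for $N>4$. The standard model, again for $N=4$, is treated in \cite{CCFT23}.

Nondegeneracy of $g^\partial$ is a serious restriction. It fails for every compact region of Minkowski space with smooth boundary, since the boundary is light-like where a null linear function attains its maximum. On open light-like pieces the geometric phase space carries second class constraints \cite{CCT21,CFHT24}, and for this reason \cite{CCFT23} gives no BFV description there. Hypersurfaces that are light-like everywhere have recently been studied in the metric formalism \cite{CFL26,HMRS26,Age26}. In particular, \cite{HMRS26} reduces vacuum gravity on a null segment with corners. The closest result we know for boundaries of changing type is due to Cattaneo and Mnev \cite{CM14}. It concerns the free scalar field on domains of the Minkowski plane with finitely many light-like boundary points.

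We remove the restrictions on the dimension and on $g^\partial$. The idea is to replace the geometric phase space by the space of formal solutions, along $\Sigma$, of the \emph{evolution} equations in temporal gauge. On this space we obtain the following results.
\begin{itemize}
\item The BFV action exists and satisfies the master equation for every covariant first order Lagrangian and every boundary (Theorem \ref{t:bfv}).
\item For gravity coupled to Yang--Mills, scalar and spinor fields with $g^\partial$ nondegenerate, the space is the geometric phase space, and the brackets of \cite{CCF22} hold for all $N\geq3$ (Theorems \ref{t:rep} and \ref{t:brackets}). This confirms the expectation mentioned above.
\item For the same theories the two-form remains nondegenerate in the presence of light-like points, even open sets of them, provided that no null geodesic is trapped among them. The characteristic directions of the constraint set are then exactly the gauge directions, and the constraints are regular at solutions without symmetries (Theorem \ref{t:main}, the main result).
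\end{itemize}
The last item covers every closed hypersurface in a strongly causal space--time, for instance the boundary of a causal diamond with rounded corners. Its conclusion fails on a light-like torus (Example \ref{x:torus}).

Several of our tools are borrowed. The view of the BFV action as the Noether charge of the BRST symmetry is standard \cite{HT92}, and the independence of the constraint algebra from the matter goes back to \cite{Tei73}. Gauge parameters preserving a Gaussian gauge were used to explain that algebra in \cite{BFW13}; see also \cite{BSW22}. Our analysis adapts the solvability argument of Duistermaat and H\"ormander \cite{DH72} to formal power series and to gauge systems. For space-like boundaries, the relation between regularity of the constraints and symmetries is classical \cite{FM73,Mon75}.

Section \ref{s:prelim} fixes the setting and Section \ref{s:bfv} constructs the BFV data. Section \ref{s:nondeg} treats nondegenerate boundaries, and Section \ref{s:null} treats boundaries with light-like points. The technical lemmas are proved in Appendix \ref{s:app}.

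\begin{remark}
In the presence of light-like points our phase space is a space of solutions of differential equations. We prove that it is formally smooth at non-trapping points, but we do not show that it is a Fr\'echet manifold. We compute the cohomology of the linearized BFV complex, not of the full algebra of functions. We do not determine the kernel of the two-form when $\Sigma$ contains both an open light-like set and a trapped generator. Corners, reducible gauge symmetries and local supersymmetry are not considered.
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Fields and Lagrangians}

Let $M$ be an oriented manifold of dimension $N\geq3$ whose boundary $\Sigma$ is closed (compact and without boundary). Let $\PP$ be a principal bundle on $M$ with group $G=\mathrm{Spin}(N-1,1)\times K$, where $K$ is a compact Lie group, and let $(\V,\eta)$ be the associated Minkowski bundle. The fields are a coframe $e\colon TM\to\V$, a connection $\A=(\omega,A)$, and a section $y$ of an associated super vector bundle. We put $g=e^*\eta$ and denote its pullback to $\Sigma$ by $g^\partial$. Wedge products of forms and of elements of $\V$ are understood, and $\wedge^N\V$ is trivialized by the orientation.

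\begin{definition}
A Lagrangian $N$-form $L$ is \emph{covariant} if it is a sum of terms
\[
U_0,\qquad\pair{U_1}{F_\A},\qquad\pair{U_2}{d_\A e},\qquad\pair{U_3}{d_\A y},
\]
where the $U_i$ are $G$-equivariant functions of $(e,y)$, polynomial in $e$ and smooth in $y$. It is \emph{standard} if $y=(\phi,\Pi,B,\psi)$ and
\begin{equation}\label{e:L}
\begin{split}
L={}&\frac{e^{N-2}}{(N-2)!}\big(F_\omega+\pair B{F_A}\big)
+\frac{e^{N-1}}{(N-1)!}\Big(\pair\Pi{d_A\phi}+\frac i2(\bar\psi\gamma\,d_\A\psi-d_\A\bar\psi\,\gamma\psi)\Big)\\
&+\frac{e^N}{N!}\Big(\frac12(B,B)_\phi+\frac12(\Pi,\Pi)_\phi+V(\phi,\psi)\Big).
\end{split}
\end{equation}
Here $\phi$ takes values in an orthogonal representation $R$ of $K$, $\Pi$ in $\V\otimes R$, and $B$ in $\wedge^2\V\otimes\mathfrak k$. The odd field $\psi$ is a section of a sum of Dirac or Weyl spinor bundles twisted by unitary representations of $K$, and $\gamma$ is the $\V$-valued Clifford multiplication. The forms $(\cdot,\cdot)_\phi$ combine $\eta$ with nondegenerate symmetric forms on $\mathfrak k$ and $R$, which may depend equivariantly on $\phi$. The function $V$ is even and invariant.
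\end{definition}

Any of the matter fields may be absent. The function $V$ accounts for the cosmological constant, masses, Higgs potentials and Yukawa couplings. Thus the theories of \cite{CCF22,CCFT23} are standard.

\subsection{The KT construction on a collar}

Choose a collar of $\Sigma$ with coordinate $t$, and identify $\PP$ there with the pullback of $\PP|_\Sigma$. Write $e=e_\Sigma+dt\,e_t$ and $\A=\A_\Sigma+dt\,\A_t$. The \emph{tangential} and \emph{normal} fields are
\[
z=(e_\Sigma,\A_\Sigma,y),\qquad\mu=(e_t,\A_t).
\]
We regard both as paths of fields on $\Sigma$, so that $\mu(t)\in\Gamma(\Sigma,\V\oplus\ad\PP)$. Write $L=dt\wedge\mathcal L$. A monomial of a covariant Lagrangian contains exactly one $dt$, which comes either from $\dot z$ or from $\mu$. After an integration by parts on $\Sigma$ we therefore have
\begin{equation}\label{e:ell}
\ell:=\int_\Sigma\mathcal L=\alpha(\dot z)-\pair\mu{\G(z)}.
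\end{equation}
The KT one-form $\alpha$ contains no derivatives, $\G$ is a first order differential expression on $\Sigma$, and the pairing includes integration over $\Sigma$. With $\varpi=-\delta\alpha$, the variation is
\begin{equation}\label{e:var}
\delta\ell=\mathsf E(\delta z)-\pair{\delta\mu}\G+\frac d{dt}\alpha(\delta z),\qquad
\mathsf E=\iota_{\dot z}\varpi-\pair\mu{\delta\G}.
\end{equation}
The field equations split into the \emph{evolution equations} $\mathsf E=0$ and the \emph{constraints} $\G=0$.

As in \cite{CCS21a,CCF22}, we fix a section $e_n$ of $\V|_\Sigma$ and consider only fields for which $e_\Sigma(T\Sigma)$ and $e_n$ span $\V|_\Sigma$ at $t=0$. The \emph{temporal gauge} is
\[
\mu=\mu_0:=(e_n,0).
\]
It can be reached whenever $e^{-1}e_n$ points inwards. Take for $t$ the affine parameter of the autoparallel curves of $\omega$ with initial velocity $e^{-1}e_n$, and trivialize $\PP$ along these curves by parallel transport.

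\begin{definition}
The space $F_0$ consists of the formal power series $z(t)$ that solve $\mathsf E=0$ with $\mu=\mu_0$. The space of \emph{Cauchy data} $C\subset F_0$ is defined by $\G(z(0))=0$.
\end{definition}

\subsection{Gauge transformations and constraints}

An infinitesimal gauge transformation is a $G$-invariant vector field $\eps=a+\lambda\partial_t$ on $\PP$. Here $\lambda(t)\in C^\infty(\Sigma)$, and $a(t)$ is an invariant vector field on $\PP|_\Sigma$ with projection $\xi(t)$ to $\Sigma$. It acts by the Lie derivative $\Lie_\eps$ on $\PP$:
\begin{equation}\label{e:gauge}
\delta_\eps z=\Lie_az+\lambda\dot z+d\lambda\,\mu,\qquad
\delta_\eps\mu=\Lie_a\mu+\lambda\dot\mu+\iota_{\dot\eps}(e,\A).
\end{equation}
The term $d\lambda\,\mu$ contributes to $e_\Sigma$ and $\A_\Sigma$. Covariance gives $\delta_\eps L=d\iota_\eps L$, hence $\delta_\eps\ell=\frac d{dt}\int_\Sigma\lambda\mathcal L$.

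In temporal gauge the map
\[
I_z\eps:=\iota_\eps(e,\A)=(\iota_ae_\Sigma+\lambda e_n,\ \iota_a\A_\Sigma)
\]
is a bundle isomorphism onto $\V\oplus\ad\PP$. Define
\begin{gather}
\G_\eps=\pair{I_z\eps}{\G(z)},\qquad\Gamma_z(\eps)=I_z^{-1}(\Lie_ae_n,0),\notag\\
[\eps_1,\eps_2]_z=[a_1,a_2]+I_z^{-1}\big(\Lie_{a_1}(\lambda_2e_n)-\Lie_{a_2}(\lambda_1e_n),\,0\big).\label{e:bracket}
\end{gather}
The expression $\Gamma_z(\eps)$ contains no derivatives of $\eps$. At $\mu=\mu_0$ we have $\delta_\eps\mu=I_z(\dot\eps+\Gamma_z(\eps))$. So $\eps$ preserves the temporal gauge if and only if
\begin{equation}\label{e:residual}
\dot\eps+\Gamma_z(\eps)=0,
\end{equation}
and such an $\eps$ is determined by its arbitrary initial value.

\begin{lemma}\label{l:charge}
For every path $z$ and $\mu=\mu_0$ we have $\alpha(\delta_\eps z)-\int_\Sigma\lambda\mathcal L=\G_\eps$. If $z\in C$, then $\G(z(t))=0$ to all orders in $t$.
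\end{lemma}

\begin{proof}
By \eqref{e:var} and covariance,
\[
\frac d{dt}\Big(\alpha(\delta_\eps z)-\int_\Sigma\lambda\mathcal L\Big)=\pair{\delta_\eps\mu}\G-\mathsf E(\delta_\eps z).
\]
The expression in parentheses is linear in $\eps$ and does not involve $\dot\eps$. Comparing the terms containing $\dot\eps$ gives the first claim. If $\mathsf E=0$ and $\eps$ solves \eqref{e:residual}, the same identity shows that $\G_\eps$ is constant in $t$. This gives the second claim.
\end{proof}

Thus $C$ is the space of formal solutions, in temporal gauge, of all the field equations.

\subsection{BFV data}

We call $(\F,\varpi_\F,Q,S)$ \emph{pre-BFV data} if $\F$ is a graded space, $\varpi_\F$ is a closed two-form of degree $0$, and $Q$ and $S$ are an odd vector field and an odd function of degree $1$ such that
\[
Q^2=0,\qquad\iota_Q\varpi_\F=\delta S,\qquad QS=0.
\]
The last identity is the master equation. To fix signs, $Q$ acts from the left, and the second identity means $\iota_{\theta Q}\varpi_\F=\delta(\theta S)$ for an odd constant $\theta$.

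Our spaces $\F$ consist of formal solutions, with coefficients in graded Grassmann algebras, of a system of differential equations. Tangent vectors solve the linearized system. Identities between local forms are understood modulo the system, its variation and their derivatives. A \emph{body point} is a real solution at which all ghosts, ghost momenta and odd fields vanish. We have \emph{BFV data} at a body point if $\varpi_\F$ has trivial kernel on the graded tangent space there.

We use the following form of Noether's theorem (cf.\ \cite{DF99}), which is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:noether}
Let $\ell$ be a local Lagrangian with $\delta\ell=\mathrm{EL}+\frac d{dt}\vartheta$. Let $X$ be an even local vector field with $X\ell=\frac d{dt}\beta$, where $\beta$ is a local functional. Then $X$ is tangent to the space of solutions, and on this space $\iota_X(-\delta\vartheta)=\delta(\vartheta(X)-\beta)$.
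\end{lemma}

\section{The BFV structure of an arbitrary boundary}\label{s:bfv}

In this section $L$ is any covariant Lagrangian, and nothing is assumed about $g^\partial$. We now regard $\eps$ as an odd field of degree $1$ and introduce an odd dual field $\eps^\dagger$ of degree $-1$. Let $\F$ be the space of formal solutions $(z,\eps,\eps^\dagger)$ of the Euler--Lagrange equations of
\begin{equation}\label{e:red}
\ell_\F=\alpha(\dot z)-\pair{\mu_0}{\G(z)}+\pair{\dot\eps+\Gamma_z(\eps)}{\eps^\dagger}.
\end{equation}
Setting $\eps=\eps^\dagger=0$ gives $F_0$.

\begin{theorem}\label{t:bfv}
Define, at $t=0$,
\begin{equation}\label{e:S}
\varpi_\F=-\delta\big(\alpha+\pair{\delta\eps}{\eps^\dagger}\big),\qquad
S=\G_\eps+\Big\langle\tfrac12[a,a]+I_z^{-1}\big(\Lie_a(\lambda e_n),0\big),\ \eps^\dagger\Big\rangle.
\end{equation}
There is a vector field $Q$ on $\F$ such that $(\F,\varpi_\F,Q,S)$ are pre-BFV data. It satisfies
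\[
Qz=\delta_\eps z,\qquad Q\eps=\tfrac12[\eps,\eps]_z,\qquad Q\eps^\dagger\big|_{\eps^\dagger=0}=I_z^t\G.
\]
In particular, the zero locus of $Q$ in $F_0$ is $C$.
\end{theorem}

\begin{proof}
Let $\mu$ be arbitrary again. Add an odd field $\bar b$ of degree $-1$ and an even field $b$ of degree $0$, both dual to $\mu$. The BRST differential of the Lie algebra of invariant vector fields is
\[
Qz=\delta_\eps z,\qquad Q\mu=\delta_\eps\mu,\qquad Q\eps=\tfrac12[\eps,\eps],\qquad Q\bar b=b,\qquad Qb=0,
\]
and $Q^2=0$ identically. Put
\[
\ell'=\ell+Q\pair{\mu-\mu_0}{\bar b}=\ell+\pair{Q\mu}{\bar b}+\pair{\mu-\mu_0}b.
\]
Then $Q\ell'=\frac d{dt}\int_\Sigma\lambda\mathcal L$.

The equation of $b$ is $\mu=\mu_0$. The equation of $\mu$ expresses $b$ as $\G$ plus terms linear in $\bar b$. After the invertible substitution $\eps^\dagger=I_z^t\bar b$, the remaining equations are those of \eqref{e:red}. Hence $\F$ is the space of formal solutions of $\ell'$. On $\F$ we have $\delta\mu=0$, so the boundary term of $\delta\ell'$ is $\vartheta=\alpha+\pair{\delta\eps}{\eps^\dagger}$.

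Apply Lemma \ref{l:noether} to $\theta Q$. It shows that $Q$ is tangent to $\F$ and that $\iota_Q\varpi_\F=\delta S$, with
\[
S=\alpha(\delta_\eps z)-\int_\Sigma\lambda\mathcal L+\pair{Q\eps}{\eps^\dagger}=\G_\eps+\pair{Q\eps}{\eps^\dagger}
\]
by Lemma \ref{l:charge}. The equation of $\eps^\dagger$ is \eqref{e:residual}, so on $\F$
\[
Q\eps=\tfrac12[a,a]+\xi(\lambda)\partial_t+\lambda\dot\eps=\tfrac12[a,a]+\xi(\lambda)\partial_t-\lambda\Gamma_z(\eps).
\]
Since $a$ and $\lambda$ are odd, $\Lie_a(\lambda e_n)=\xi(\lambda)e_n-\lambda\Lie_ae_n$. This gives \eqref{e:S} and the formula for $Q\eps$. The formula for $Q\eps^\dagger$ follows from $Q\bar b=b$.

It remains to prove the master equation. For odd constants $\theta_1,\theta_2$, the vector fields $X_i=\theta_iQ$ are Hamiltonian, and they commute because $Q^2=0$. Therefore
\[
0=\iota_{[X_1,X_2]}\varpi_\F=\Lie_{X_1}\iota_{X_2}\varpi_\F=\delta\big(X_1(\theta_2S)\big),
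\]
that is, $\delta(QS)=0$. The Euler vector field of the grading is tangent to $\F$, and $QS$ has degree $2$. Contracting with this vector field gives $2\,QS=0$.
\end{proof}

At a body point $z$, let $D$ be the linearization of $\mathsf E$ and let $\G'X$ be the linearization of $\G$ at $t=0$. Then $T_zF_0=\ker D$, and for $z\in C$ we have $T_zC=\ker D\cap\ker\G'$. For an even parameter $\eps$ solving \eqref{e:residual}, we call $X_\eps=\delta_\eps z$ a \emph{gauge direction}. A superscript $\varpi$ denotes the orthogonal space in $T_zF_0$.

\begin{corollary}\label{c:coiso}
At every body point $z\in C$ we have $X_\eps\in T_zC$ and
\begin{equation}\label{e:ham}
\varpi(X_\eps,X)=\pair{I_z\eps(0)}{\G'X}\qquad\text{for all }X\in T_zF_0.
\end{equation}
Consequently $\{X_\eps\}\subset(T_zC)^\varpi\subset T_zC$, so $C$ is coisotropic.
\end{corollary}

\begin{proof}
The transformation $\eps$ preserves the field equations and the temporal gauge, so $X_\eps\in T_zC$. At the point $(z,\theta\eps,0)$ of $\F$, extend $X$ to a tangent vector with $\delta\eps^\dagger=0$ and $\delta\eps(0)=0$. Evaluating $\iota_Q\varpi_\F=\delta S$ on this vector gives \eqref{e:ham}, hence the first inclusion. If $X\in(T_zC)^\varpi$, then \eqref{e:ham} vanishes for every $\eps(0)$, so $\G'X=0$.
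\end{proof}

\section{Nondegenerate boundaries}\label{s:nondeg}

From now on $L$ is standard. In this section we identify $\F$ with the usual BFV phase space when $g^\partial$ is nondegenerate.

\subsection{The linearized equations}

Let $z(t)$ be a real path with $\psi=0$. If it is only a formal series, extend it by Borel's lemma to a small collar $Y=\Sigma\times(-t_0,t_0)$. Let $\mathbf D$ be the linearization of $(\mathsf E,-\G)$ at $(z,\mu_0)$ with respect to all the fields, so that $D$ is its tangential block. Both operators have first order and do not mix bosons with fermions. Being Hessians, they are formally symmetric on bosons and antisymmetric on fermions. Moreover,
\begin{equation}\label{e:D}
D=\Omega\,\partial_t+(\text{terms without }\partial_t),\qquad\pair{\Omega X}{X'}=\varpi(X,X').
\end{equation}

Give weight $w=1$ to $e,A,\phi$, weight $0$ to $\omega,B,\Pi$, and weight $\frac12$ to $\psi$. By inspection of \eqref{e:L}, the entry of $\mathbf D$ between two fields $i,j$ has order at most $w_i+w_j$. Keeping the terms of exactly this order and replacing $\partial$ by a covector $k$ defines the principal symbol $\sigma(k)$ in the sense of Douglis and Nirenberg \cite{DN55}. Let $\sigma_\parallel(k)$ be its tangential block, and put
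\[
\tau=k(\partial_t),\qquad q(k)=g^{-1}(k,k).
\]
The metric $g^\partial$ is degenerate exactly where $q(dt)=0$. The following lemma is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:symbol}
\begin{enumerate}
\item[(a)] There is a matrix $\rho(k)$, smooth in the base point, whose entries are homogeneous polynomials in $k$ of degrees $6-w_i-w_j$, such that
\[
\rho(k)\,\sigma_\parallel(k)=\tau^4q(k)\,\mathrm{Id}.
\]
\item[(b)] Let $k_\Sigma\neq0$ be a real covector of $\Sigma$. Let $u(\tau)$ be a polynomial with values in the complexified tangential fields, and let $\mu$ be a constant in the complexified normal fields. If the tangential part of $\sigma(\tau\,dt+k_\Sigma)(u(\tau)+\mu)$ vanishes for all $\tau$, then $u=0$ and $\mu=0$.
\end{enumerate}
\end{lemma}

\subsection{Choice of representatives}

Let $\K$ be the bundle of variations of $(\omega,B,\Pi)$ on $\Sigma$ that satisfy
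\[
e^{N-3}\delta\omega=0,\qquad e^{N-2}\delta B=0,\qquad e^{N-1}\delta\Pi=0.
\]
It has constant rank, because $GL(N)$ acts transitively on the injective maps $e_\Sigma$ at a point. It consists of the weight zero vectors in the kernel of $\Omega$. Let $F_\partial$ be the space of fields $z$ on $\Sigma$ with $g^\partial$ nondegenerate, modulo translation by sections of $\K$. The components of the evolution equations along $\K$ contain no $t$-derivatives. They form the \emph{structural constraint}
\begin{equation}\label{e:struct}
\delta\Big(\pair{\mu_0}\G-\pair{\Gamma_z(\eps)}{\eps^\dagger}\Big)\Big|_\K=0.
\end{equation}
For $\eps^\dagger=0$ this is the type of condition used in \cite{CCS21a,CCF22} to choose representatives. For pure gravity, a correction by ghost terms appears in \cite{CCS21b}.

\begin{theorem}\label{t:rep}
Let $N\geq3$ and let $g^\partial$ be nondegenerate. Then the kernel of $\varpi$ on the fields on $\Sigma$ is $\Gamma(\K)$, so $F_\partial$ is the geometric phase space. For given $(\eps,\eps^\dagger)$, each class in $F_\partial$ has exactly one representative satisfying \eqref{e:struct}. Evaluation at $t=0$ is a symplectomorphism from the corresponding part of $\F$ onto $F_\partial\times\{(\eps,\eps^\dagger)\}$.
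\end{theorem}

\begin{proof}
Order the fields by the weights $1,0,\frac12$. By \eqref{e:D}, at $\psi=0$ we have
\[
\sigma_\parallel(dt)=\begin{pmatrix}0&\Omega_{10}&0\\ \Omega_{01}&\mathfrak m&0\\0&0&\Omega_\psi\end{pmatrix},\qquad
\Omega=\begin{pmatrix}\Omega_{11}&\Omega_{10}&0\\ \Omega_{01}&0&0\\0&0&\Omega_\psi\end{pmatrix}.
\]
Here $\mathfrak m$ is the algebraic Hessian in $(\omega,B,\Pi)$. Also $\K=\ker\Omega_{10}$, and $\im\Omega_{01}$ is the annihilator of $\K$.

Since $q(dt)\neq0$, Lemma \ref{l:symbol}(a) shows that $\sigma_\parallel(dt)$ is invertible. Hence $\Omega_{01}$ and $\Omega_\psi$ are injective, and $\ker\Omega=\K$. Terms containing $\psi$ are nilpotent, so they do not affect the invertibility of $\Omega$ modulo $\K$.

Next, $\mathfrak m$ is nondegenerate on $\K$. Indeed, suppose that $v\in\K$ and that $\mathfrak mv$ annihilates $\K$. Then $\mathfrak mv=-\Omega_{01}u$ for some $u$. The vector $(u,v,0)$ lies in the kernel of $\sigma_\parallel(dt)$, so $v=0$.

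The functional in \eqref{e:struct} is at most quadratic in $(\omega,B,\Pi)$. Its quadratic part contains no derivatives and is given, up to sign, by $\mathfrak m$. On each class, \eqref{e:struct} is therefore an affine algebraic equation with invertible linear part, and it has a unique solution. This solution is a local function of the class and of $(\eps,\eps^\dagger)$.

Substitute this solution into the other equations of $\F$. Since $\Omega$ is invertible modulo $\K$, they express the $t$-derivative of $([z],\eps,\eps^\dagger)$ as a local function of these fields on $\Sigma$. Such a system has exactly one formal solution for each initial value. Finally, $\varpi_\F$ is by definition the pullback of the product symplectic form.
\end{proof}

\begin{remark}\label{r:local}
This proof is local on $\Sigma$. At any body point it applies to the linearized equations over the open set $O$ where $g^\partial$ is nondegenerate. Over $O$, a solution of $DX=0$ is determined by the class of $X(0)$ modulo $\K$, which is arbitrary. Each Taylor coefficient of $X$ is obtained from this class by a differential operator.
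\end{remark}

\subsection{Poisson brackets of the constraints}

Fix a reference connection $\A_0$ on $\PP|_\Sigma$, with covariant derivative $\nabla$ and curvature $F_{\A_0}$. For even parameters $c\in\Gamma(\ad\PP)$, $\xi\in\mathfrak X(\Sigma)$ and $\lambda\in C^\infty(\Sigma)$, set
\[
L_c=\pair{(0,c)}\G,\qquad P_\xi=\pair{(\iota_\xi e,\iota_\xi(\A-\A_0))}\G,\qquad H_\lambda=\pair{(\lambda e_n,0)}\G.
\]
We evaluate these on the representatives given by \eqref{e:struct} with $\eps^\dagger=0$. The function $L_c$ contains both the Lorentz and the Yang--Mills Gauss constraints. Our conventions are $\iota_{X_f}\varpi=\delta f$ and $\{f,h\}=X_hf$.

\begin{theorem}\label{t:brackets}
For every $N\geq3$, the constraints have Hamiltonian vector fields on $F_\partial$, and $\{\G_{\eps_1},\G_{\eps_2}\}=\G_{[\eps_1,\eps_2]_z}$. Explicitly,
\begin{align*}
\{L_c,L_{c'}\}&=-L_{[c,c']},&\{P_\xi,L_c\}&=L_{\nabla_\xi c},\\
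\{P_\xi,P_{\xi'}\}&=P_{[\xi,\xi']}-L_{F_{\A_0}(\xi,\xi')},&\{H_\lambda,H_{\lambda'}\}&=0,\\
\{P_\xi+L_c,H_\lambda\}&=P_\zeta-L_{\iota_\zeta(\A-\A_0)}+H_{\hat\lambda},
\end{align*}
where $\zeta$ and $\hat\lambda$ are defined by $\nabla_\xi(\lambda e_n)-\lambda\,c\cdot e_n=\iota_\zeta e+\hat\lambda e_n$. The action \eqref{e:S}, evaluated on the representatives given by \eqref{e:struct}, is a BFV action for these constraints.
\end{theorem}

\begin{proof}
Use the coordinates $([z],\eps,\eps^\dagger)$ of Theorem \ref{t:rep}. The last assertion is then Theorem \ref{t:bfv}. The identity $\iota_Q\varpi_\F=\delta S$ shows that
\[
S=\G_\eps+\pair{\tfrac12[\eps,\eps]_z}{\eps^\dagger}+O\big((\eps^\dagger)^2\big).
\]
It also shows that, at $\eps^\dagger=0$, the component of $Q$ along $F_\partial$ is the Hamiltonian vector field of $\G_\eps$.

Take $\eps=\theta_1\eps_1+\theta_2\eps_2$ and $\eps^\dagger=0$, and let $X_i$ be the Hamiltonian vector field of $\G_{\eps_i}$. The coefficient of $\theta_1\theta_2$ in $QS=0$ is
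\[
2\,\G_{[\eps_1,\eps_2]_z}+X_1\G_{\eps_2}-X_2\G_{\eps_1}=0,
\]
which is the first formula.

For the explicit relations, write $a$ as the $\A_0$-horizontal lift of $\xi$ plus the vertical field of $c$. Then $\G_\eps=P_\xi+L_c+H_\lambda$, and $\Lie_a=\nabla_\xi-c$ on sections of associated bundles. The components of $[a,a']$ are
\[
[\xi,\xi']\qquad\text{and}\qquad\nabla_\xi c'-\nabla_{\xi'}c-[c,c']-F_{\A_0}(\xi,\xi').
\]
The $(\xi,c,\lambda)$-components of $I_z^{-1}(\iota_\zeta e+\hat\lambda e_n,0)$ are $(\zeta,-\iota_\zeta(\A-\A_0),\hat\lambda)$. Inserting these in \eqref{e:bracket} gives the result.
\end{proof}

For $N=4$ these are the brackets of \cite{CCF22}, up to the signs and factors $\frac12$ that come from using odd multipliers there.

\section{Boundaries with light-like points}\label{s:null}

Let $\mathcal N\subset\Sigma$ be the closed set where $g^\partial$ is degenerate. On $\mathcal N$ the matrix $\sigma_\parallel(dt)$ need not be invertible, and the proof of Theorem \ref{t:rep} breaks down. We replace it by a global argument.

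\subsection{Trapped generators and regularity}

\begin{definition}
A \emph{trapped generator} is an inextendible null geodesic of $g$ contained in $\mathcal N$. A body point is \emph{non-trapping} if it has no trapped generator.
\end{definition}

Equivalently, a trapped generator is the projection of a maximal null bicharacteristic of $q$ that stays in the conormal bundle $N^*\Sigma$. The notion depends only on the first jet of $g$ along $\Sigma$.

Let $\E$ denote a space of formal power series in $t$ whose coefficients are smooth sections over $\Sigma$. It is a Fr\'echet space. Its dual is a space $\D$ of distributions on $Y$ supported in $\Sigma$, that is, of finite sums
\[
u=\sum_ju_j\,\delta_\Sigma^{(j)},\qquad u_j\in\D'(\Sigma),
\]
where $\delta_\Sigma$ is the Dirac distribution in $t$. We omit the bundles from the notation. The transpose of $D\colon\E\to\E$ is $D\colon\D\to\D$, up to a sign on fermions. The transpose of $\G'$ sends $\mu\in\D'(\Sigma)$ to an element $\G'^t\mu\in\D$, which is the tangential part of $-\mathbf D(\mu\,\delta_\Sigma)$. Let $\Theta$ be the Heaviside function of $t$. The next two lemmas are proved in Appendix \ref{s:app}.

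\begin{lemma}\label{l:reg}
Let $z$ be non-trapping.
\begin{enumerate}
\item[(a)] If $u\in\D$ and $Du\in H^s$, then $u\in H^{s-1}$.
\item[(b)] Let $u=\Theta X+u'$, with $X$ smooth on $Y$ and $u'\in\D$. If $Du$ is smooth, then $u'=0$ and $X$ vanishes to infinite order on $\Sigma$.
\item[(c)] For every $s$ there is $s'$ with the following property. If $u\in\D$, $\mu\in\D'(\Sigma)$ and $f=Du+\G'^t\mu\in H^s$, then $u$ and $\mu$ are of class $H^{s'}$. If all the coefficients $f_j$ are smooth, then $\mu$ is smooth.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:closed}
Let $T$ be $D\colon\E\to\E$ or $(D,\G')\colon\E\to\E\oplus C^\infty(\Sigma)$. Suppose that for every $s$ there is $s'$ such that $T^tv\in H^s$ implies $v\in H^{s'}$. Then $\ker T^t$ is finite-dimensional, $\im T$ is the annihilator of $\ker T^t$, and $\im T^t$ is the annihilator of $\ker T$.
\end{lemma}

\subsection{The reduced phase space}

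\begin{theorem}\label{t:main}
Let $L$ be standard and $N\geq3$, and let $z$ be a non-trapping body point.
\begin{enumerate}
\item[(i)] The linearized equations of $\F$ at $z$ are surjective. Hence $\F$ is formally smooth at $z$: solutions over $z$ lift through every nilpotent extension of the algebra of coefficients.
\item[(ii)] The form $\varpi_\F$ is nondegenerate at $z$. Hence $(\F,\varpi_\F,Q,S)$ are BFV data there.
\end{enumerate}
If moreover $z\in C$, the following hold.
\begin{enumerate}
\item[(iii)] $(T_zC)^\varpi=\{X_\eps\}$. Hence $\varpi$ induces a weakly symplectic form on $T_zC/\{X_\eps\}$.
\item[(iv)] The space of infinitesimal symmetries $\mathfrak s=\{\eps:X_\eps=0\}$ is finite-dimensional, and $\G'(T_zF_0)$ is the annihilator of $I_z\mathfrak s$. In particular, the linearized constraints are surjective if $\mathfrak s=0$.
\end{enumerate}
Assertion (ii) also holds, with or without trapping, whenever $\mathcal N$ has empty interior.
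\end{theorem}

\begin{proof}
At a body point the linearized equations decouple into $D$ and two ordinary differential equations in $t$, for $\eps$ and $\eps^\dagger$. The latter are solvable with arbitrary sources and initial values, and $\varpi_\F$ pairs these initial values nondegenerately. So for (i) and (ii) we need only consider $D$ and $\varpi$.

(i) By Lemma \ref{l:reg}(a), Lemma \ref{l:closed} applies to $D$. By Lemma \ref{l:reg}(b) with $X=0$, the transpose of $D$ is injective. Hence $D$ is surjective. The obstruction to lifting a solution by one nilpotent order lies in the cokernel of the linearized equations, so it vanishes.

(ii) For $X\in\ker D$ put $b_X=\Omega X(0)\,\delta_\Sigma\in\D$. Then
\[
\pair{b_X}{X'}=\varpi(X,X').
\]
If $X$ is in the kernel of $\varpi$, then $b_X$ annihilates $\ker D$. By Lemma \ref{l:closed}, $b_X=Du$ for some $u\in\D$. Choose a smooth section on $Y$ with Taylor series $X$, and denote it again by $X$. By \eqref{e:D},
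\[
D(\Theta X-u)=\Theta DX+b_X-Du=\Theta DX.
\]
The right side is smooth, because $DX$ vanishes to infinite order on $\Sigma$. Lemma \ref{l:reg}(b) now says that the formal series $X$ is zero.

(iii) By Lemma \ref{l:reg}(c), Lemma \ref{l:closed} applies to $(D,\G')$. If $X\in(T_zC)^\varpi$, then $b_X$ annihilates the kernel of this operator. Hence $b_X=D^tu+\G'^t\mu$ for some $u\in\D$ and $\mu\in\D'(\Sigma)$. The coefficient of $b_X$ is smooth, so $\mu$ is smooth by Lemma \ref{l:reg}(c). Let $\eps$ solve \eqref{e:residual} with $I_z\eps(0)=\mu$. For every $X'\in\ker D$, equation \eqref{e:ham} gives
\[
\varpi(X,X')=\pair\mu{\G'X'}=\varpi(X_\eps,X').
\]
Therefore $X=X_\eps$ by (ii). The opposite inclusion is part of Corollary \ref{c:coiso}.

(iv) If $D^tu+\G'^t\mu=0$, the argument just given, with $X=0$, shows that $\mu=I_z\eps(0)$ with $\eps\in\mathfrak s$. Conversely, let $\eps\in\mathfrak s$. By \eqref{e:ham}, $\G'^tI_z\eps(0)$ annihilates $\ker D$, so it lies in $\im D^t$. Thus $I_z\mathfrak s$ is the projection of the finite-dimensional space $\ker(D,\G')^t$ to the second factor. By Lemma \ref{l:closed}, a pair $(0,h)$ is in the image of $(D,\G')$ exactly when $h$ annihilates $I_z\mathfrak s$.

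For the last assertion, suppose that $O=\Sigma\setminus\mathcal N$ is dense, and let $X$ be in the kernel of $\varpi$. By Remark \ref{r:local}, data with compact support in $O$ give solutions that extend by zero to $\Sigma$. Pairing $X$ with these shows that $X(0)$ lies in $\K$ over $O$. By the same remark, $X=0$ over $O$. By continuity, every Taylor coefficient of $X$ vanishes on $\Sigma$.
\end{proof}

The linearization of $Q$ at $z\in C$ is the three-term complex given by $\eps\mapsto X_\eps$ followed by $\G'$. By the theorem, its cohomology consists of $\mathfrak s$, the symplectic space $T_zC/\{X_\eps\}$, and $\mathfrak s^*$.

\begin{corollary}
Let $\Sigma$ be a closed two-sided hypersurface in a strongly causal solution of a standard theory, for example a globally hyperbolic one. Then (i)--(iv) hold at the Cauchy datum induced on $\Sigma$, whatever the causal type of $\Sigma$.
\end{corollary}

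\begin{proof}
In a strongly causal space--time no inextendible causal curve is contained in a compact set \cite[Proposition 6.4.7]{HE73}. Hence there is no trapped generator.
\end{proof}

The hypothesis on trapping cannot simply be omitted.

\begin{example}\label{x:torus}
Take $\Sigma=T^{N-1}$ with periodic coordinates $(u,x^1,\dots,x^{N-2})$. Consider the flat solution
\[
g=2\,du\,dt+\sum_j(dx^j)^2,\qquad e=du\,v_++dt\,v_-+\sum_jdx^j\,v_j,\qquad\A=0,
\]
in a constant frame $(v_\pm,v_j)$ of $\V$. Let $e_n=v_-$ and $V=0$, and let the matter fields vanish. Every $u$-circle is a trapped generator.

For $N\geq4$, the plane wave $\delta e=t^2(dx^1v_1-dx^2v_2)$ solves the linearized Einstein equations. Its torsion-free $\delta\omega$ is proportional to $t$ and has no $dt$ component. We obtain a nonzero $X\in T_zC$ with $X(0)=0$, so $X$ is in the kernel of $\varpi$. It is not a gauge direction, since its linearized curvature is nonzero. Thus (ii) and (iii) both fail. If there is a scalar field, $\delta\phi=t^2$ gives the same conclusion for every $N\geq3$.
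\end{example}

\begin{remark}
Theorem \ref{t:main} is consistent with the second class constraints of \cite{CCT21,CFHT24}. Those arise as additional conditions on the geometric phase space, from the part of the structural constraint that cannot be solved for a representative. Here that part, together with all its consequences, is among the equations that define $\F$. Only the gauge constraints $\G$ remain to be imposed.
\end{remark}

\appendix
\section{Technical results}\label{s:app}

\subsection{Proof of Lemma \ref{l:noether}}

Let $\varphi$ stand for all the fields, and write $\mathrm{EL}=\pair{\mathsf F}{\delta\varphi}$. The Lie derivative $\Lie_X$ commutes with $\delta$ and with $\frac d{dt}$. Hence
\[
\frac d{dt}(\delta\beta-\Lie_X\vartheta)=\Lie_X\mathrm{EL}
=\pair{X\mathsf F}{\delta\varphi}+\pair{\mathsf F}{\delta(X\varphi)}
=\pair{X\mathsf F+r_1}{\delta\varphi}+\frac d{dt}r_2.
\]
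The last step is an integration by parts, so $r_1$ and $r_2$ are linear in $\mathsf F$ and its derivatives. Variations with compact support in $t$ give $X\mathsf F=-r_1$. Hence $X$ is tangent to the solutions.

The local one-form $\delta\beta-\Lie_X\vartheta-r_2$ is then independent of $t$ for every variation. It vanishes, as one sees by cutting off the variation near another value of $t$. So $\Lie_X\vartheta=\delta\beta$ on solutions, and Cartan's formula gives the claim.\qed

\subsection{Proof of Lemma \ref{l:symbol}}

Identify $\V$ with $TY$ by $e$, and raise indices with $g$. We use two standard facts of linear algebra in the bulk (see \cite{CCS21a}). Multiplication by $e^{N-3}$ is an isomorphism on $\V$-valued two-forms, and $\delta\omega\mapsto\delta\omega\wedge e$ is an isomorphism onto these forms.

Let $u$ be a variation of all the fields. Up to invertible factors independent of $k$, the components of $\sigma(k)u$ are
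\begin{gather*}
k\wedge\delta e+\delta\omega\wedge e,\qquad e^{N-3}k\wedge\delta\omega,\qquad\gamma(k)\delta\psi,\\
\mathfrak m_B\,\delta B+k\wedge\delta A,\qquad\iota_k\delta B,\qquad
\mathfrak m_\Pi\,\delta\Pi+k\,\delta\phi,\qquad\iota_k\delta\Pi.
\end{gather*}
Here $\mathfrak m_B$ and $\mathfrak m_\Pi$ are invertible and act only on $\mathfrak k$ and $R$. For $\nu\in\V$, $c\in\wedge^2\V$ and $m\in\mathfrak k$, define the gauge symbol $\kappa(k)(\nu,c,m)$ by
\[
\delta e=k\,\nu-c\cdot e,\qquad\delta\omega=k\,c,\qquad\delta A=k\,m,
\]
with all other components zero. Then $\sigma(k)\kappa(k)=0$. By symmetry, also $\kappa(-k)^t\sigma(k)=0$.

Write $\equiv$ for equality modulo matrices polynomial in $k$ applied to $\sigma(k)u$. We claim that there is a polynomial matrix $p(k)$ such that
\begin{equation}\label{e:wave}
q\,u\equiv\kappa(k)\,p(k)\,u.
\end{equation}

For gravity, the first component gives $\delta\omega\equiv W_k(\delta e)$, where $W_k(\delta e)$ is the linearized torsion-free connection. The second component then says that the linearized Einstein tensor of $h_{\mu\nu}=\delta e_{\mu\nu}+\delta e_{\nu\mu}$ is $\equiv0$. Since $N\geq3$, the same holds for the Ricci tensor. This reads
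\[
q\,h_{\mu\nu}\equiv k_\mu\nu_\nu+k_\nu\nu_\mu,\qquad\nu_\mu=k^\rho h_{\rho\mu}-\tfrac12k_\mu\operatorname{tr}h.
\]
Absorbing the antisymmetric terms into $c$, we get $q\,\delta e\equiv k\nu-c\cdot e$, with $\nu$ and $c$ polynomial in $k$. It follows that $q\,\delta\omega\equiv W_k(k\nu-c\cdot e)=kc$.

For the gauge field, $\iota_k(k\wedge\delta A)\equiv0$. Hence $q\,\delta A\equiv km$ with $m=\iota_k\delta A$, and then $q\,\delta B\equiv0$. In the same way $q\,\delta\phi\equiv0$ and $q\,\delta\Pi\equiv0$. The Clifford relation gives $q\,\delta\psi\equiv0$. This proves \eqref{e:wave}.

The normal part of $\kappa(k)$ is the square matrix
\[
n(k)(\nu,c,m)=(\tau\nu-c\cdot e_n,\ \tau c,\ \tau m),
\]
and $\tau^2n(k)^{-1}$ is polynomial. The identity $\kappa(-k)^t\sigma(k)=0$ therefore has the following consequence.
\begin{quote}
$(*)$\quad The normal part of $\tau^2\sigma(k)u$ is a polynomial matrix applied to the tangential part of $\sigma(k)u$.
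\end{quote}

(a) Let $u$ be tangential. By \eqref{e:wave} and $(*)$, $\tau^2(qu-\kappa pu)$ is a polynomial matrix applied to $\sigma_\parallel u$. Its normal part is $-\tau^2npu$. Hence $\tau^4pu$ is a polynomial matrix applied to $\sigma_\parallel u$, and so is $\tau^4qu$. This gives a polynomial $\rho$ with $\rho\sigma_\parallel=\tau^4q\,\mathrm{Id}$, depending smoothly on the base point. The entries of $\sigma_\parallel$ are homogeneous of degrees $w_i+w_j$. The identity is therefore preserved if we keep only the part of $\rho_{ij}$ of degree $6-w_i-w_j$.

(b) A Lorentzian space contains no totally null plane, so $q(\tau\,dt+k_\Sigma)$ is not the zero polynomial. For all but finitely many $\tau$ we thus have $\tau q\neq0$. For these $\tau$, $(*)$ and \eqref{e:wave} give
\[
u(\tau)+\mu=\kappa(k)(\nu,c,m),\qquad n(k)(\nu,c,m)=\mu=:(\mu_e,\mu_\omega,\mu_A).
\]
The $\omega$- and $A$-components of $u(\tau)$ are then $k_\Sigma\mu_\omega/\tau$ and $k_\Sigma\mu_A/\tau$. As they are polynomials, $\mu_\omega=\mu_A=0$, so $c=m=0$. The $e$-component is now $k_\Sigma\mu_e/\tau$, so $\mu_e=0$. Hence $u=0$.\qed

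\subsection{Proof of Lemma \ref{l:reg}}

We use the theorem on propagation of singularities in the following form. Let $T$ be a properly supported pseudodifferential operator of order $m$ on a vector bundle, whose principal symbol is a real homogeneous function times the identity. Suppose that $TU$ is microlocally $H^r$ along a compact segment of a null bicharacteristic. If $U$ is microlocally $H^{r+m-1}$ at one end of the segment, then the same holds at the other end. See \cite{DH72} and \cite[Theorem 26.1.4]{Hor85}, and for systems \cite{Den82,Hin25}.

\medskip\noindent\emph{Step 1: distributions supported in $\Sigma$.}
Let $u=\sum_{j\leq J}u_j\delta_\Sigma^{(j)}$. We claim:
\begin{enumerate}
\item[(1)] If $u\in H^s$, then $u_j\in H^{s+j+1/2}(\Sigma)$.
\item[(2)] If $u$ is microlocally $H^s$ at both conormals over $x\in\Sigma$, then $u$ is $H^s$ near $x$.
\end{enumerate}
Localize in a chart. The Fourier transform $\hat u(\tau,k_\Sigma)$ is a polynomial in $\tau$ of degree at most $J$. Put $r=(1+|k_\Sigma|^2)^{1/2}$ and fix $c>0$. Rescale $\tau$ by $r$ and use the equivalence of norms on such polynomials. This shows that the three quantities
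\[
\sum_j|\hat u_j|^2r^{2j+1},\qquad\int_{|\tau|\leq cr}|\hat u|^2\,d\tau,\qquad\int_{cr\leq|\tau|\leq2cr}|\hat u|^2\,d\tau
\]
are comparable, uniformly in $k_\Sigma$. On both domains of integration the Sobolev weight is comparable to $r^{2s}$. Comparing the first two quantities gives (1). Comparing the last two, with $c$ large, gives (2).

\medskip\noindent\emph{Step 2: reduction to a scalar symbol.}
In case (a), call $u$ \emph{regular} at a covector if each component $u^i$ is microlocally $H^{s-1+w_i}$ there. In case (b), call it regular if it is microlocally smooth there. In both cases $u$ is regular off $\Sigma$.

Let $R$ be a differential operator with principal symbol $\rho$, as in Lemma \ref{l:symbol}(a). Let $\Lambda$ be a diagonal, properly supported, elliptic operator with entries of orders $w_i$, and let $\Lambda'$ be a parametrix. Then $T=\Lambda RD\Lambda'$ has order $6$ and scalar principal symbol $\pm\tau^4q$. For $U=\Lambda u$, the distribution $TU$ is $H^{s-6}$ in case (a) and smooth in case (b). Hence $u$ is regular wherever $\tau q\neq0$. Moreover, regularity propagates along the null bicharacteristics of $q$ as long as $\tau\neq0$.

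\medskip\noindent\emph{Step 3: the conormal directions suffice.}
Suppose that $u$ is regular at both conormals over $x$. We show that it is regular at all covectors over a neighbourhood of $x$. In case (a) this is (2).

In case (b), $t^Ju=t^J\Theta X$ for large $J$. The wave front set of this distribution lies in $N^*\Sigma$, so it is smooth near $x$. Therefore $X$ vanishes to infinite order on $\Sigma$ near $x$, and $\Theta X$ is smooth there. By (2), $u'$ is $L^2$ near $x$. Being supported in $\Sigma$, it vanishes there.

\medskip\noindent\emph{Step 4: proof of (a) and (b).}
If $x\in\Sigma\setminus\mathcal N$, then $\tau q\neq0$ at the conormals over $x$. By Steps 2 and 3, $u$ is regular near $x$.

Now let $x\in\mathcal N$, and consider the bicharacteristic $\gamma$ of $q$ through a conormal over $x$. As there is no trapped generator, $\gamma$ leaves $N^*\Sigma$ in at least one direction. Let $s_0$ be the end of the parameter interval, in that direction, on which it stays in $N^*\Sigma$. We have $\tau\neq0$ on $\gamma$ up to $s_0$ and slightly beyond. There are two cases.
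\begin{itemize}
\item The base point of $\gamma$ lies off $\Sigma$ at parameters arbitrarily close to $s_0$. Then $u$ is regular at those points of $\gamma$.
\item The base curve stays in $\Sigma$ on an interval beyond $s_0$. On this interval $g^{-1}(dt,\gamma)=0$. At some parameters arbitrarily close to $s_0$, the null covector $\gamma$ is not proportional to $dt$. In Lorentzian signature this forces $q(dt)\neq0$. The base point is then outside $\mathcal N$, so $u$ is regular there.
\end{itemize}
In either case we propagate back along $\gamma$, and $u$ is regular at the conormal over $x$. Step 3 and the compactness of $\Sigma$ now give (a) and (b).

\medskip\noindent\emph{Step 5: proof of (c).}
Fix $J$ such that $u=\sum_{j\leq J}u_j\delta^{(j)}_\Sigma$. Recall that $f$ is the tangential part of $\mathbf D(u-\mu\,\delta_\Sigma)$. The map
\[
(u_0,\dots,u_J,\mu)\longmapsto(f_0,\dots,f_{J+1})
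\]
is a system of differential operators on $\Sigma$. Treat $\mu$ as a coefficient with $j=0$. The entry from the component $i'$ of $u_j$ to the component $i$ of $f_l$ has order at most $w_i+w_{i'}+j-l$.

Multiplication by $t$ lowers $j$, so the $t$-dependence of the coefficients contributes only terms of lower order. The Douglis--Nirenberg symbol of the system at $k_\Sigma$ is therefore the map in Lemma \ref{l:symbol}(b), with $u(\tau)=\sum u_j\tau^j$, up to the sign of $\mu$ and powers of $\sqrt{-1}$. It is injective for $k_\Sigma\neq0$. The system is thus overdetermined elliptic and has a left parametrix.

If all the $f_l$ are smooth, it follows that $\mu$ is smooth. If $f\in H^s$, then (1) gives $f^i_l\in H^{s-w_i+l+1/2}(\Sigma)$. Elliptic regularity then gives $\mu\in H^s(\Sigma)$, with an index that does not depend on $J$. So $Du=f-\G'^t\mu$ lies in a Sobolev space depending only on $s$, and (a) applies to $u$.\qed

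\subsection{Proof of Lemma \ref{l:closed}}

All distributions here are supported in $\Sigma$. Fix $s$. The space
\[
\mathcal B=\{v\in H^{s'-1}:T^tv\in H^s\}
\]
is a Banach space for the graph norm, and by hypothesis it is contained in $H^{s'}$. The closed graph theorem gives
\[
\|v\|_{s'}\leq c\,\big(\|T^tv\|_s+\|v\|_{s'-1}\big),\qquad v\in\mathcal B.
\]
The inclusion $H^{s'}\subset H^{s'-1}$ is compact because $\Sigma$ is compact. Hence $T^t\colon\mathcal B\to H^s$ has finite-dimensional kernel and closed range. This kernel is $\ker T^t$, and this range is $\im T^t\cap H^s$.

The intersection of $\im T^t$ with a closed ball of $H^s$ is therefore weakly compact, hence weak-$*$ closed in $\D$. The polar of any neighbourhood of $0$ in $\E$ is contained in such a ball for some $s$.

We conclude by the closed range theorem for Fr\'echet spaces \cite[Theorem 26.3]{MV97}. It states that if $\im T^t$ meets the polar of every neighbourhood of $0$ in a weak-$*$ closed set, then $\im T$ and $\im T^t$ are the annihilators of $\ker T^t$ and $\ker T$, respectively.\qed

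\begin{thebibliography}{HMRS26}

\bibitem[Age26]{Age26} D. S. Ageev, \emph{On the null-cone description of gravity with matter in higher dimensions}, arXiv:2612.15375.

\bibitem[BFW13]{BFW13} C. Blohmann, M. C. B. Fernandes and A. Weinstein, \emph{Groupoid symmetry and constraints in general relativity}, Commun. Contemp. Math. 15 (2013), 1250061.

\bibitem[BSW22]{BSW22} C. Blohmann, M. Schiavina and A. Weinstein, \emph{A Lie--Rinehart algebra in general relativity}, arXiv:2201.02883.

\bibitem[CCF22]{CCF22} G. Canepa, A. S. Cattaneo and F. Fila-Robattino, \emph{Boundary structure of gauge and matter fields coupled to gravity}, arXiv:2206.14680.

\bibitem[CCFT23]{CCFT23} G. Canepa, A. S. Cattaneo, F. Fila-Robattino and M. Tecchiolli, \emph{Boundary structure of the standard model coupled to gravity}, arXiv:2307.14955.

\bibitem[CCS21a]{CCS21a} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{Boundary structure of General Relativity in tetrad variables}, arXiv:2001.11004.

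\bibitem[CCS21b]{CCS21b} G. Canepa, A. S. Cattaneo and M. Schiavina, \emph{General Relativity and the AKSZ construction}, arXiv:2006.13078.

\bibitem[CCT21]{CCT21} G. Canepa, A. S. Cattaneo and M. Tecchiolli, \emph{Gravitational constraints on a lightlike boundary}, arXiv:2010.14871.

\bibitem[CFHT24]{CFHT24} A. S. Cattaneo, F. Fila-Robattino, V. Huang and M. Tecchiolli, \emph{Gravity coupled with scalar, SU$(n)$, and spinor fields on manifolds with null-boundary}, arXiv:2401.09337.

\bibitem[CFL26]{CFL26} L. Ciambelli, L. Freidel and R. G. Leigh, \emph{The phase space of gravity on null hypersurfaces}, arXiv:2608.14449.

\bibitem[CM14]{CM14} A. S. Cattaneo and P. Mnev, \emph{Wave relations}, arXiv:1308.5592.

\bibitem[Den82]{Den82} N. Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. 46 (1982), 351--372.

\bibitem[DF99]{DF99} P. Deligne and D. S. Freed, \emph{Classical field theory}, in Quantum Fields and Strings: A Course for Mathematicians, vol.~1, AMS, 1999.

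\bibitem[DH72]{DH72} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators II}, Acta Math. 128 (1972), 183--269.

\bibitem[DN55]{DN55} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem[FM73]{FM73} A. E. Fischer and J. E. Marsden, \emph{Linearization stability of the Einstein equations}, Bull. Amer. Math. Soc. 79 (1973), 997--1003.

\bibitem[HE73]{HE73} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem[Hin25]{Hin25} P. Hintz, \emph{An Introduction to Microlocal Analysis}, Springer, 2025.

\bibitem[HMRS26]{HMRS26} O. Hrytseniak, L. Mrini, A. Riello and M. Schiavina, \emph{Reduction and superselection of General Relativity on a null surface with boundary}, arXiv:2612.10036.

\bibitem[H\"or85]{Hor85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

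\bibitem[HT92]{HT92} M. Henneaux and C. Teitelboim, \emph{Quantization of Gauge Systems}, Princeton University Press, 1992.

\bibitem[KT79]{KT79} J. Kijowski and W. M. Tulczyjew, \emph{A Symplectic Framework for Field Theories}, Lecture Notes in Physics 107, Springer, 1979.

\bibitem[Mon75]{Mon75} V. Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations I}, J. Math. Phys. 16 (1975), 493--498.

\bibitem[MV97]{MV97} R. Meise and D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem[Tei73]{Tei73} C. Teitelboim, \emph{How commutators of constraints reflect the spacetime structure}, Ann. Physics 79 (1973), 542--557.

\end{thebibliography}

\end{document}
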